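\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\integers}{\mathbb{Z}}

\begin{document}

\title[A solvable group that does not virtually have UPP]
{A solvable residually finite group that does not virtually have the unique product property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bengi and Wise found a finitely generated residually finite torsion-free group with a copy of Promislow's group in each of its finite index subgroups. We give a short proof of their theorem. Our example is a 3-generated subgroup of a direct product of torsion-free virtually abelian groups, and each copy of Promislow's group is generated by two explicit commutators.
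\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\begin{defn}[Persistence \cite{BengiWise}]
We say that $G$ \emph{persistently contains} a group $H$ when $H$ embeds in each finite index subgroup of $G$.
\end{defn}

Persistence is a way to rule out virtual properties: if $H$ lacks a property that passes to subgroups, then so do all finite index subgroups of $G$. One such property is the \emph{unique product property} (UPP). It requires that whenever $A$ and $B$ are nonempty finite subsets of the group, some element of $AB$ has exactly one expression as $ab$ with $a\in A$ and $b\in B$.

Rips and Segev found the first torsion-free groups without UPP \cite{RipsSegev}. A much smaller example is \emph{Promislow's group} \cite{Promislow}:
$$P\ =\ \langle\, x,y \ \mid\ x^{-1}y^2x=y^{-2},\ \ y^{-1}x^2y=x^{-2}\,\rangle .$$
This is also the group over which Gardam disproved Kaplansky's unit conjecture \cite{Gardam}.

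This note gives a new proof of the following result of Bengi and Wise \cite{BengiWise}.

\begin{thm}\label{thm:main}
Promislow's group is persistently contained in some group that is finitely generated, residually finite and torsion-free.
\end{thm}

Such a group is not virtually UPP, and so it is not virtually \emph{diffuse} in the sense of Bowditch \cite{Bowditch}. Kionke and Raimbault had asked for a finitely generated residually finite torsion-free group that is not virtually diffuse \cite{KionkeRaimbault}. Ng found examples among subgroups of GGS groups, and left open whether they have UPP \cite{Ng}.

The group in \cite{BengiWise} is obtained from a free group by doubling twice along infinitely generated subgroups. Its residual finiteness rests on separability in free groups, a centralizer computation in a Bass--Serre tree, and a criterion for residual finiteness of doubles. We work instead inside a direct product that is visibly residually finite and torsion-free. All that remains is one commutator calculation, which succeeds because inverting $x$ and $y$ preserves the relations of $P$.

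Generating a subgroup of an infinite product by a few diagonal elements is an idea of B.\,H.~Neumann \cite{Neumann37}. Taking commutators with a shift in a wreath product is familiar from the embedding theorems of Neumann--Neumann \cite{NeumannNeumann} and Wilson \cite{Wilson}. Diagonal products of wreath products are also studied in \cite{BrieusselZheng}. We use the ideas of these papers but none of their results.

The proof is in Section~\ref{sec:product}, after the facts about $P$ are recalled in Section~\ref{sec:prelim}. Section~\ref{sec:remarks} is not needed for the theorem. There we note that our example is solvable, and that a variant of it handles any finitely generated residually finite group in place of $P$, as conjectured in \cite{BengiWise}.

\section{Preliminaries on Promislow's group}
\label{sec:prelim}

The first lemma is classical, and we recall its proof for completeness.

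\begin{lem}\label{lem:P}
$P$ is torsion-free and has a normal subgroup $\integers^3$ of index~$4$.
\end{lem}
\begin{proof}
The presentation exhibits $P$ as an amalgam of the Klein bottle groups $\langle x,y^2\rangle$ and $\langle y,x^2\rangle$ over their common index~2 subgroup $T=\langle x^2,y^2\rangle\cong\integers^2$. Both factors are torsion-free, so $P$ is too. In the infinite dihedral group $P/T$, the image of $(xy)^2$ generates an infinite cyclic normal subgroup of index~4. Its preimage is $\integers^3$, since $xy$ acts on $T$ by inversion and hence $(xy)^2$ centralizes $T$.
\end{proof}

\begin{lem}\label{lem:sigma}
There is a homomorphism $\sigma:P\rightarrow P$ with $\sigma(x)=x^{-1}$ and $\sigma(y)=y^{-1}$.
\end{lem}
\begin{proof}
The substitution turns $x^{-1}y^2x=y^{-2}$ into $xy^{-2}x^{-1}=y^2$, which is the same relation conjugated by $x$. The other relation is symmetric.
\end{proof}

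\section{A product of cyclic shifts}
\label{sec:product}

For $n\geq 1$, let
$$W_n\ =\ P^n\rtimes\langle s\rangle ,$$
where $s$ has infinite order and shifts the $n$ factors cyclically. We index the factors by $\integers/n\integers$, and write $p_i$ for the copy of $p\in P$ in the $i$-th factor. Thus $sp_is^{-1}=p_{i+1}$.

\begin{lem}\label{lem:W}
$W_n$ is torsion-free and residually finite.
\end{lem}
\begin{proof}
It is torsion-free because $P^n$ and $W_n/P^n\cong\integers$ are. It has the finite index subgroup $P^n\times\langle s^n\rangle$, so it is virtually $\integers^{3n+1}$ and hence residually finite.
\end{proof}

Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$.

\begin{lem}\label{lem:commutators}
For all $m,n\geq 1$, there is a homomorphism $P\rightarrow W_n$ with
$$x\mapsto [x_0,s^m] \qquad\text{and}\qquad y\mapsto [y_0,s^m].$$
It is injective when $n$ does not divide $m$.
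\end{lem}
\begin{proof}
We have $[x_0,s^m]=x_0\,x_m^{-1}$ and $[y_0,s^m]=y_0\,y_m^{-1}$.

If $n$ divides $m$, both elements are trivial, and we use the trivial homomorphism.

Otherwise, $0$ and $m$ index different factors of $P^n$, and we use $p\mapsto p_0\,\sigma(p)_m$. This is a homomorphism since the two factors commute. It is injective since its $0$-th component is the identity map of $P$.
\end{proof}

Let $a,b,t$ be the elements of $\prod_{n\geq 1}W_n$ whose coordinates in each $W_n$ are $x_0,\,y_0,\,s$ respectively. Our example is:
$$G\ =\ \langle a,b,t\rangle\ \subset\ \prod_{n\geq 1}W_n .$$
Theorem~\ref{thm:main} now takes the following explicit form.

\begin{thm}\label{thm:G}
The 3-generated group $G$ is residually finite and torsion-free, and it persistently contains $P$.
\end{thm}
\begin{proof}
The first two properties hold by Lemma~\ref{lem:W}, as they pass to direct products and to subgroups.

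Any finite index subgroup of $G$ contains a normal subgroup $N$ of some finite index $m$. Then $t^m\in N$, so by normality $[a,t^m]$ and $[b,t^m]$ lie in $N$. As $n$ varies, the homomorphisms of Lemma~\ref{lem:commutators} are the coordinates of a homomorphism $P\rightarrow\prod_n W_n$ with
$$x\mapsto[a,t^m]\qquad\text{and}\qquad y\mapsto[b,t^m].$$
Its image lies in $N$, and it is injective because its coordinate at $n=m+1$ is injective.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

\begin{rem}[solvable]
By Lemma~\ref{lem:P}, $P$ is metabelian. So each $W_n$ is solvable of derived length at most~3, and therefore so is $G$. In particular $G$ is amenable, whereas the examples of \cite{BengiWise} contain nonabelian free groups.
\end{rem}

\begin{rem}[continuum many]
For an infinite set $S$ of primes, let $G_S$ be the projection of $G$ to $\prod_{n\in S}W_n$. The proof of Theorem~\ref{thm:G} applies to $G_S$, since no $m\geq1$ is divisible by every $n\in S$.

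For a prime $q$, the $n$-th coordinate of $[a,t^qbt^{-q}]$ is $[x_0,y_q]$, so this element is nontrivial in $G_S$ exactly when $q\in S$. Thus $S$ is determined by the relations among $a,b,t$ in $G_S$. As a countable group has only countably many generating triples, the groups $G_S$ fall into continuum many isomorphism classes.
\end{rem}

\begin{rem}[other persistent subgroups]
Bengi and Wise conjectured that every finitely generated residually finite group $H$ is persistently contained in a finitely generated residually finite group. This can be deduced from two earlier results. The argument in \cite[\S4]{Ng} shows that $\bigoplus_{\mathbb N}H$ persistently contains $H$, and every countable residually finite group embeds in a 2-generated residually finite group \cite{Wilson}. Here is a direct proof, which also gives a torsion-free group whenever $H$ is torsion-free.

We first embed $H$ in a commutator subgroup, as in \cite{NeumannNeumann}. Form $H^{\integers}\rtimes\langle r\rangle$, where $H^{\integers}$ consists of all functions $f:\integers\rightarrow H$, and $r$ has infinite order and acts by $(rfr^{-1})(i)=f(i-1)$. Let $K$ be generated by $r$ and the functions $f_h(i)=h^i$, where $h$ runs over a finite generating set of $H$. Then $[f_h,r]$ is the constant function $h$, so $H$ embeds in $[K,K]$. For each finite quotient $Q$ of $H$, the image of $K$ in $Q^{\integers}\rtimes\langle r\rangle$ is virtually cyclic, since all functions in this image have period dividing $|Q|$. These maps separate the elements of $K$, so $K$ is residually finite. If $H$ is torsion-free then so is $K$.

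Now define $W_n$ using $K$ in place of $P$. It is virtually $K^n\times\integers$, hence residually finite, and it is torsion-free if $K$ is. For $k\in K$, let $\delta(k)\in\prod_nW_n$ have every coordinate equal to $k_0$, and let $\Gamma=\langle\delta(K),t\rangle$. So $\Gamma$ is finitely generated and residually finite, and is torsion-free if $H$ is. For $m\geq 1$, let $\delta_m:K\rightarrow\prod_nW_n$ be the embedding that agrees with $\delta$ in the coordinates $n\nmid m$ and is trivial in the others. The identity $[k_0,s^m]=k_0k_m^{-1}$ gives
$$\big[\,[\delta(k),t^m]\,,\,\delta(\ell)\,\big]\ =\ \delta_m([k,\ell])\qquad\text{for all } k,\ell\in K.$$
Hence a normal subgroup of index $m$ in $\Gamma$ contains $\delta_m([K,K])$, and so contains a copy of $H$.
\end{rem}

\end{document}
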